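# Tight Bounds for Online Translational Packing of Convex Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the optimal deterministic competitive ratio for packing $n$ convex polygons into a strip online, by translations, is $\Theta(\log^2 n/\log\log n)$. The best previous bounds were $\Omega(\sqrt{\log n/\log\log n})$ and $O(\log^2 n)$. We also obtain tight bounds for bin packing, perimeter packing, and online sorting with linear space.

## 1. Introduction

Convex polygons arrive one at a time. Each must be placed irrevocably, by a translation, so that interiors remain disjoint.

- In *strip packing*, the container is $[0,\infty)\times[0,1]$ and the cost is the length used.
- In *bin packing*, the cost is the number of unit squares used.
- In *perimeter packing*, the container is the plane and the cost is the perimeter of the axis-parallel bounding box.

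Throughout, algorithms are deterministic, competitive ratios are absolute, and $\log$ has base 2.

Aamand, Abrahamsen, Beretta and Kleist [1] proved the best known lower bounds. Aamand, Abrahamsen, Bartlmae, Khan, Kleist and Tóth [2] proved the best known upper bounds and posed the problem of closing the gaps. We close them by improving both sides.

**Theorem 1.** *The optimal competitive ratios are those in the last column. For bin packing, as in [2], pieces have width at most $1-\delta$ for a fixed $\delta\in(0,1)$.*

| Problem | Lower bound [1] | Upper bound [2] | This paper |
|---|---|---|---|
| Strip | $\Omega(\sqrt{\log n/\log\log n})$ | $O(\log^2 n)$ | $\Theta(\log^2 n/\log\log n)$ |
| Bin | $\Omega(\sqrt{\log n/\log\log n})$ | $O(\log^2 n)$ | $\Theta(\log^2 n/\log\log n)$ |
| Perimeter | $\Omega(\sqrt[4]{\log n/\log\log n})$ | $O(\log n)$ | $\Theta(\log n/\sqrt{\log\log n})$ |

*The algorithms need not know $n$. The lower bounds hold even if $n$ is known and the pieces are parallelograms of diameter at most any fixed constant.*

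In *online sorting*, $n$ numbers from $[0,1]$ are placed online in distinct cells of an array. The cost is the sum of absolute differences between consecutive nonempty cells. With $(1+\varepsilon)n$ cells and $\varepsilon\le 1$, the best known bounds were $\Omega(\log n/\log\log n)$ [1] and $O(\log^2 n/\varepsilon)$ [4]. We show that the latter is optimal.

**Theorem 2.** *Fix $\gamma\ge1$ and let $n^{-1/1000}\le\varepsilon\le\gamma$. Every online sorting algorithm with at most $(1+\varepsilon)n$ cells has worst-case cost $\Omega_\gamma(\log^2 n/\varepsilon)$.*

**Approach and credit.** We start from the metric ball-cover trees of Azar, Panigrahi and Vardi [3], found independently in [2]. There, unused space consists of empty subtrees below partially filled nodes. Each such subtree is committed to the neighbourhood of an earlier point, and a new point uses the lowest one available. We use this idea in both directions.

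For the upper bound, we apply that rule to nested parallelograms (as in [1]), with one preallocated node per dyadic interval (as in [4]). The saving comes from making a few levels of the tree unary.

For the lower bound, we impose such a tree on an *arbitrary* algorithm and commit each empty subtree to a forecast location. Jones's traveling salesman theorem [7] shows that the forecasts change little unless the algorithm travels far (§4). An adversary can always make the uncorrected forecasts more unbalanced (§3); its descent is inspired by Riesz products and by density arguments for list labeling [6]. Consequently, any $\ell$ consecutive scales waste $\Omega(\ell^2)$ space (§5). We then stack $\Theta(\log\ell)$ such groups of scales (§6).

Jones's theorem is the only substantial outside result used. Write $\Gamma(n)=\log^2 n/\log\log n$.

## 2. Upper bounds

Our parallelograms have two horizontal sides. Their length is the *base*, and the horizontal offset of the top side from the bottom side is the *shear*. At equal heights, a parallelogram with base $p$ and shear $x$ fits inside one with shear $x'$ and base $p+|x-x'|$.

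**Lemma 3.** *Let $L\ge4$ be an integer. Up to $2^L$ parallelograms of height 1, with shears in $[0,1)$ and total base at most 1, can be packed online in a rectangle of height 1 and length $O(L^2/\log L)$.*

*Proof.* Put $W=\lceil L/\log L\rceil$ and $r_h=2^{h-L}$ for $0\le h\le L$. Let $c_h=1$ if $W$ divides $h$, and $c_h=2$ otherwise. Define
$$w_0=2r_0,\qquad w_h=c_h(w_{h-1}+r_h).$$
The ratio $z=w_h/r_h$ evolves by $z\mapsto z+2$, except at every $W$th step, where $z\mapsto z/2+1$. Hence $2\le w_h/r_h\le4W$.

A *level-$h$ box* for a dyadic interval $I\subseteq[0,1)$ of length $r_h$ is a parallelogram of height 1, base $w_h$ and shear $\min I$. It can hold one piece with shear in $I$ and base at most $r_h$. Alternatively, if $h\ge1$, it can be cut into $c_h$ *slots*, each able to hold a box for either half of $I$.

Initially, create one *open* box for every dyadic interval at levels $1,\dots,L$. Placed in order of shear, the boxes of one level take length at most $4W+1$.

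To *obtain* a box for $I\ne[0,1)$, use a free slot in the open box of its parent interval. If there is none, first obtain a box for the parent and make it the parent's open box. To obtain a box for $[0,1)$, append one at the right end.

For a piece with base $p$ and shear $x$, take the least $h$ with $r_h\ge p$. Obtain a level-$h$ box for the interval containing $x$, and put the piece in it.

Let $n_h$ count the pieces of level $h$, and let $b_h$ count the level-$h$ boxes obtained. Each piece has $r_h\le2p+2^{-L}$, so $\sum n_hr_h\le3$. An open box is replaced only when full, so $b_h\le n_h+b_{h-1}/c_h$. Thus
$$b_hr_h\le n_hr_h+(2/c_h)\,b_{h-1}r_{h-1},$$
and $b_L\le3\cdot2^{L/W}\le3L$. The total length is at most $L(4W+1)+12LW$. ∎

**Strip packing.** We use a standard enclosure (see [1, 5]). Take a convex polygon of area $a$ and width $d$, and join a lowest vertex to a highest one. The circumscribed parallelogram with two sides parallel to this segment has area at most $2a$. Extend it until its height is a power of two. Its area is now at most $4a$, its base is at most $2d$, and its absolute shear is less than $2d$.

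Let $X$ be the least power of two that is at least twice every width seen so far. Let $L\ge4$ be the least power of two such that at most $2^L$ pieces have been seen. An *epoch* is a period in which $(X,L)$ is constant.

An affine image of Lemma 3 gives a rectangular container of height $2^{-i}$ and length $O(XL^2/\log L)$. It accepts parallelograms of that height with total base up to $2X$. Within an epoch, keep one current container for each height, and replace it when this limit would be exceeded.

A replaced container holds total base more than $X$. So if the epoch's polygons have area $A_e$, its containers have total height at most $2+4A_e/X$. Stack them by Next Fit in columns of height 1. This takes at most $5+8A_e/X$ columns, and hence length $O((X+A_e)L^2/\log L)$.

Each pair $(X,L)$ occurs at most once, so summing geometric series gives total length
$$O\big(\Gamma(n)(A+d_{\max})\big),$$
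where $A$ is the total area and $d_{\max}$ is the largest width. Both are lower bounds on the optimum.

**Bin packing.** As in [2], simulate the strip algorithm and use each square $[j\delta,j\delta+1]\times[0,1]$ as a separate bin. Every piece lies in one of these squares. This uses $O(\Gamma(n)(A+1)/\delta)$ bins.

**Perimeter packing.** Let $d$ be the least power of two that is at least twice every diameter seen so far. Run the bin algorithm with $d\times d$ bins, restarting when $d$ changes. For the final $d$, all bins together have area $O(\Gamma(n)(A+d^2))$.

Place each new bin in the next unused aligned square of its size in the Z-order (quadtree order) of the positive quadrant. A change to size $d$ skips area less than $d^2$. An initial segment of the order with area $S$ lies in a square of side $2\sqrt S$. So the perimeter is $O(\sqrt{\Gamma(n)}(\sqrt A+d))$, while the optimum is $\Omega(\sqrt A+d)$.

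This proves the upper bounds of Theorem 1.

## 3. A potential that the adversary can raise

Fix $s=2^{10}$. An *$s$-adic interval of depth $j$* is an interval $[is^{-j},(i+1)s^{-j})\subseteq[0,1)$ with $i$ an integer. For such an interval $I$, let
$$\phi_I(x)=\sin\big(2\pi(x-\min I)/|I|\big)\ \text{ on } I,\qquad \phi_I=0\ \text{ elsewhere}.$$
This function has integral zero, is bounded by 1 in absolute value, and is $7/|I|$-Lipschitz on $\mathbb R$.

Write $\sigma(\phi)=\int\phi\,d\sigma$, and write $|\alpha|$ for the mass of a positive measure $\alpha$. Given an integer $\ell\ge1$ and $H>0$, define, for finite signed measures $\sigma$ on $\mathbb R$,
$$\|\sigma\|=\sum_{I\text{ of depth}<\ell}\min\{H|I|,\ |\sigma(\phi_I)|\}.$$
This quantity is symmetric and subadditive. Summing by depth gives
$$\|\sigma\|\le H\ell,\qquad \|b\,\delta_x\|\le b\big(3+\log_s^+(H/b)\big),\tag{1}$$
where $\delta_x$ is a unit point mass and $\log_s^+=\max(0,\log_s)$.

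**Lemma 4.** *Let $\mu$ be a finite positive measure with $\mu([0,1))\le H\ell/64$. There is an $s$-adic interval $J$ of depth $2\ell$ such that $\mu(J)\le H\ell|J|/4$ and*
$$\|\mu-\alpha\|\ge\|\mu\|+\ell|\alpha|/8$$
*for every positive measure $\alpha$ on $J$ with $|\alpha|\le Hs^{-\ell}$.*

*Proof.* Put $D=H/4$ and $Z(I)=\mu(I)/(D|I|)$, so $Z([0,1))\le\ell/16$. Call $I$ *flat* if, for all $k\ge1$, every descendant $I'$ lying $k$ levels below it has $Z(I')>Z(I)-k$. We descend from $[0,1)$ until the depth is at least $\ell$, giving a score to each interval we leave or pass.

*If $I$ is not flat,* jump to a descendant $k$ levels below with $Z(I')\le Z(I)-k$. Give score $-1$ to $I$ and to the $k-1$ intervals passed.

*If $I$ is flat,* let $\phi^k$ be obtained by averaging $\phi_I$ on each descendant $k$ levels below $I$. Then $\phi^0=0$ and $|\phi^k-\phi^{k-1}|\le7s^{1-k}$.

Over these descendants, $Z(I')-Z(I)$ has mean zero and exceeds $-k$, so its mean absolute value is at most $2k$. The function $\phi^k-\phi^{k-1}$ is constant on each of them and has integral zero. Therefore
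$$|\mu(\phi^k-\phi^{k-1})|\le2kD|I|\sup|\phi^k-\phi^{k-1}|.$$
Since $\phi^k\to\phi_I$ uniformly, we get
$$|\mu(\phi_I-\phi^1)|\le14D|I|\sum_{k\ge2}ks^{1-k}\le \frac{D|I|}{32},\qquad |\mu(\phi_I)|\le3D|I|.\tag{2}$$

Choose $\xi\in\{\pm1\}$ with $\xi\mu(\phi_I)\le0$. Let $y(I')$ be the value of $\xi\phi^1$ on a child $I'$, and put $g(I')=y(I')-7/s$. Then $\xi\phi_I\ge g(I')$ on $I'$. Choosing $I'$ with probability $(1+y(I'))/s$ gives
$$\mathbb E\,y=\frac1{|I|}\int(\phi^1)^2\ge\frac12-\Big(\frac7s\Big)^2,\qquad \mathbb E[Z(I')-Z(I)]=\frac{\xi\mu(\phi^1)}{D|I|}\le\frac1{32}.$$
So some child has $g(I')-2(Z(I')-Z(I))\ge1/4$. Move to it, and give $I$ the score $g(I')$.

A flat step raises $Z$ by at most $1/2$, so $Z<\ell$ throughout. Since $Z\ge0$, every jump has $k<\ell$, and we stop at depth less than $2\ell$. Let $J$ be a lightest depth-$2\ell$ descendant of the last interval. Then $Z(J)<\ell$, which is the first claim.

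In every step, the total score minus twice the change in $Z$ is at least a quarter of the depth gained. So the scores sum to at least $\ell/4-2\ell/16=\ell/8$. Scores at depth $\ell$ or more are negative and can be discarded.

Now subtract $\alpha$. Only the terms of $\|\mu\|$ with $I\supseteq J$ change. A term scored in a jump falls by at most $|\alpha|$. For a term scored in a flat step, (2) and $|\alpha|\le D|I|$ show that the truncation is inactive, and
$$|(\mu-\alpha)(\phi_I)|\ge|\mu(\phi_I)|+\xi\alpha(\phi_I).$$
Thus every term increases by at least its score times $|\alpha|$. ∎

## 4. Forecasting an arbitrary algorithm

For a curve $G$ and a dyadic square $Q$, let $3Q$ be the concentric square of three times the side. Put
$$\beta_G(Q)=\inf_{\text{lines }\Lambda}\ \sup_{z\in G\cap3Q}\frac{\operatorname{dist}(z,\Lambda)}{\operatorname{side}(Q)},$$
with value 0 if $G\cap 3Q$ is empty.

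**Jones's theorem [7].** *There is an absolute constant $C$ such that every rectifiable curve $G\subset\mathbb R^2$ satisfies $\sum_Q\beta_G(Q)^2\operatorname{side}(Q)\le C\operatorname{length}(G)$, summing over all dyadic squares.*

Below, $C$ denotes absolute constants. We write $F_*E$ for the image under $F$ of Lebesgue measure on $E$.

**Lemma 5.** *Let $H=1$. Let $B$ be an interval and $E\subseteq B$ a union of at most two intervals. Suppose affine functions $A_1,A_2$ map $B$ into a common interval of length $W$. Suppose also that $0<w\le W$ and $w\le(1+|A_i'|)|B|$ for $i=1,2$. Then*
$$\|A_{1*}E-A_{2*}E\|\le C|B|\big(1+\log(W/w)\big).$$

*Proof.* Group the terms by $r=|I|$. For $r\ge W$, at most two terms are nonzero, and each is at most $7|B|W/r$. These sum to $O(|B|)$.

For $r<W$, treat the two measures separately. Each is a sum of at most two uniform measures or atoms. Its term for $I$ vanishes unless $I$ contains one of at most four endpoints, and each term is at most $|B|$. This handles $w\le r<W$.

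Each term is also at most $2|B|r/w$. Indeed, if $|A_i'|\ge1$, the density is at most $1/|A_i'|\le2|B|/w$. Otherwise $w\le2|B|$, and the term is at most $r$ by truncation. So the scales $r<w$ contribute $O(|B|)$. ∎

Fix an integer $K\ge8$. A *root* is a time interval $B_0$ divided into $K^i$ equal *cells*, for some $i\ge0$. Its *blocks* are obtained by recursively dividing it into $K$ equal children, down to the cells. Some of the cells receive real *labels*, one at a time, in any order.

**Lemma 6.** *Let $m\ge1$. Suppose we are given a root of length $T$ with at most $K^m$ cells, and a guess $x_0\in\mathbb R$. One can maintain online a function $F:B_0\to\mathbb R$ that is initially $x_0$ and equals the label on every labeled cell, such that the successive changes of $\nu=F_*B_0$ satisfy*
$$\sum\|\Delta\nu\|\le C_0\,mT+C_K(T+Hv).$$
*Here $v$ is the total variation of the sequence consisting of $x_0$ followed by the final labels from left to right. The constant $C_0\ge1$ is absolute, and $C_K\ge1$ depends only on $K$.*

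*Proof.* Dividing all time lengths by $H$ reduces the claim to $H=1$.

**The rule.** When a cell receives a label, process the blocks containing it from largest to smallest.

A non-cell block $B$ *matures* the first time it has labels in two distinct nonadjacent children. Let $A_B$ be the affine function interpolating two such labels at their cell centres. Let $E_B$ be the union of the children that had no label before the current one arrived. At most two adjacent children are excluded, so $E_B$ is a union of at most two intervals.

A cell $B$ matures when labeled. In this case $A_B$ is constantly its label and $E_B=B$.

When $B$ matures, set $F=A_B$ on $E_B$. This never overwrites a previously labeled cell. If $B$ never matures, put $E_B=\emptyset$.

For the analysis, add a virtual parent $\hat B$ of length $KT$ whose last child is $B_0$. Regard it as mature from the start, with $A_{\hat B}=x_0$ and $E_{\hat B}=B_0$.

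**Chains.** For a maturing block $B\ne\hat B$, consider its proper ancestors $P$ with $B\subseteq E_P$. They mature before $B$, in order from largest to smallest. Let $B^*$ be the smallest. The maturation of $B$ therefore replaces $A_{B^*}$ by $A_B$ on $E_B$, at cost
$$\operatorname{cost}(B)=\|(A_B)_*E_B-(A_{B^*})_*E_B\|.$$

Call the path $B=P_0,P_1,\dots,P_j=B^*$ the *chain* of $B$. For $1\le i<j$, the block $P_{i-1}$ is a child of $P_i$ that contains a label and lies outside $E_{P_i}$. Every block has at most two such children. Hence, for each block $R$ and each $i\ge1$,
$$\sum_{B:\ P_i=R}|B|\le(2/K)^{i-1}|R|.\tag{3}$$

**Smooth blocks.** Let $f$ interpolate linearly the value $x_0$ at the left end of $\hat B$ and the final labels at their cell centres, and let it be constant afterwards. Its variation is $v$. Put
$$\omega_B=1+\frac{\sup_Bf-\inf_Bf}{|B|},\qquad \eta=\frac1{4K^2}.$$
For every mature $B$, we have $|A_B'|\le K\omega_B$, and $A_B$ agrees with $f$ at a point of $B$. Thus
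$$|A_B-f|\le(K+1)\omega_B|B|\quad\text{on }B.\tag{4}$$

Call $B$ *smooth* if it is neither a cell nor $\hat B$, and $f$ is within $\eta\omega_B|B|$ of an affine function on $B$. Call all other blocks *rough*.

Suppose $B$ is smooth and the affine function has slope $z$. Then $\omega_B$ is within $2\eta\omega_B$ of $1+|z|$. For each child $B'$, the value $\omega_{B'}$ is within $2K\eta\omega_B$ of $1+|z|$. If $B$ matures, its interpolation points are at least $|B|/K$ apart, so $|A_B'-z|\le2K\eta\omega_B$. Since $(2K+2)\eta\le1/K$, it follows that
$$\tfrac12\omega_B\le\omega_{B'}\le2\omega_B,\qquad 1+|A_B'|\ge\tfrac12\omega_B,\qquad |A_B-f|\le\frac{\omega_B|B|}K\ \text{ on }B,\tag{5}$$
where the last two statements apply when $B$ matures.

**The cost of one maturation.** Put $\omega=\omega_{B^*}$. We apply Lemma 5. By (4) and $\omega_B|B|\le\omega|B^*|$, the choice $W=3K^{j+1}\omega|B|$ is always valid.

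- If $j=1$ and both blocks are smooth, (5) allows the better choice $W=4\omega|B|$, with $w=\omega|B|/4$. The cost is at most $C|B|$.
- If $j\ge2$ and the whole chain is smooth, (5) allows $w=2^{-j-1}\omega|B|$. The cost is at most $C|B|(j-1)\log K$.
- Otherwise, let $R$ be the largest rough block on the chain. Then $\omega\le2^j\omega_R$ by (5). Taking $w=|B|$ bounds the cost by $C|B|\big((j-1)\log K+\log(K\omega_R)\big)$.

Sum these costs using (3). The series $\sum_{j\ge1}(2/K)^{j-1}(1+(j-1)\log K)$ is bounded independently of $K$. The non-cell blocks, including $\hat B$, have total length at most $(m+K)T$. So
$$\sum_B\operatorname{cost}(B)\le C(m+K)T+C\sum_{R\text{ rough}}|R|\log(K\omega_R).\tag{6}$$

**Rough blocks.** The sum of $|R|\omega_R$ over the cells and $\hat B$ is at most $(K+1)T+2v$. These blocks therefore contribute $O_K(T+v)$ to (6).

For an integer $u\ge0$, let $\mathcal R_u$ consist of the other rough blocks with $2^u\le\omega_R<2^{u+1}$. Take a maximal $P\in\mathcal R_u$, and let $v_P$ be the variation of $f$ on $P$. Since $2^u|P|\le|P|+v_P$, the graph $G$ of $2^{-u}f$ over $P$ has length at most $2^{-u}(|P|+2v_P)$.

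For $R\in\mathcal R_u$ inside $P$, the part of $G$ over $R$ has width $|R|$ and height at most $2|R|$. It does not lie within distance $\eta|R|/4$ of any line. Such a line would have absolute slope at most 3, so the vertical error would be at most $\eta|R|$, and $R$ would be smooth.

Choose a dyadic square $Q$ that meets this part and has side in $[2|R|,4|R|)$. Then $3Q$ contains the part, so $\beta_G(Q)\ge\eta/16$. Each $Q$ is chosen by at most 12 blocks. Jones's theorem, summed over the disjoint maximal blocks $P$, gives
$$\sum_{R\in\mathcal R_u}|R|\le C\eta^{-2}2^{-u}(T+2v).$$
Multiplying by $\log(K2^{u+1})$ and summing over $u$ gives $O_K(T+v)$. Together with (6), this proves the lemma. ∎

## 5. Forcing unused time

Fix an integer $\kappa\ge384C_0$. Set $K=s^\kappa$ and $c=1/(10^5KC_K)$. These are absolute constants. For a sufficiently large multiple $\ell$ of $\kappa$, put
$$M=s^{2\ell},\qquad V=c\ell^2.$$

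Consider the following game. The time axis is divided into *frames* of length $b\ge2^{-\sqrt\ell}$, each consisting of $M$ equal cells. Finitely many cells are labeled initially. At all times, labels $x,x'$ in cells with centres $t,t'$ must satisfy
$$|x-x'|\le2|t-t'|.\tag{7}$$

In a step, the adversary names one of the $M$ $s$-adic intervals $J$ of depth $2\ell$. The opponent then labels a nonempty set of unlabeled cells, of total length at most $V/M$, with numbers from $J$. The *free time* is the total length of unlabeled cells in frames that contain a label.

**Lemma 7.** *From any initial state, the adversary can make the free time at least $V$ in finitely many steps (possibly none). Moreover, for each $J$, the cells labeled in steps naming $J$ have total length at most $65V/M$.*

*Proof.* Set $H=128V/\ell$ and $m=2\ell/\kappa$, so a frame has $K^m$ cells. Apply Lemma 6 to two kinds of roots:

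- each initially maximal unlabeled block inside a frame that has a label, with a label from its parent block as the guess;
- each frame that receives its first label during the game, from that moment on, with that label as the guess.

By (7), every root $B_0$ has $v\le4K|B_0|$.

Let $\nu$ be the sum of the forecast measures of the current roots. Let $\alpha$ give each cell labeled during the game a point mass at its label, equal to the cell's length. Then $\nu-\alpha$ is a positive measure whose mass is the free time. Put
$$\mu=\nu-\alpha/2,$$
and note that $\mu\ge\alpha/2$.

The adversary continues while both the free time and $|\alpha|$ are less than $V$. Then $|\mu|\le2V=H\ell/64$, and it names the interval $J$ given by Lemma 4. Before this step, $\alpha(J)\le2\mu(J)\le64V/M$, which proves the second claim. Every step labels a cell, so the process ends.

Suppose it ends with free time less than $V$. Then $V\le|\alpha|\le2V$, and the roots have total length $T\le3V$.

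A step that adds $\alpha'$ to $\alpha$ has $|\alpha'|\le V/M\le Hs^{-\ell}$. By Lemma 4 and subadditivity, it raises $\|\mu\|$ by at least $\ell|\alpha'|/16-\|\Delta\nu\|$. The changes of $\nu$ are those in Lemma 6, together with one atom of mass $b$ for each new frame. Summing and using (1),
$$\frac{\ell V}{16}\le H\ell+C_0mT+C_K(1+4KH)T+T\big(3+\log_s^+(H/b)\big).$$
By the choice of $\kappa$ and $c$, each of $C_0mT$ and $4KC_KHT$ is at most $\ell V/64$. The other terms are $O(V\sqrt\ell)$. This is a contradiction for large $\ell$. ∎

## 6. A scheduling lower bound

In the *scheduling game*, jobs arrive at locations $x\in\mathbb R$. Each must immediately receive a time $t\ge0$, and every two jobs must satisfy
$$|t-t'|\ge1+|x-x'|.\tag{8}$$

**Proposition 8.** *For every large $n$ there is an integer $S$ with $1\le S\le n$ and the following property. Using at most $S$ jobs, located in $[0,2S]$, an adversary can force any algorithm to use a time $\Omega(\Gamma(n)S)$.*

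*Proof.* We may assume the algorithm is defined on arbitrarily long inputs, by extending it in any feasible way. With $\ell,M,V$ as in §5, put
$$q=134,\quad U=66V,\quad N=qM,\quad \theta=\frac{V^2}{2q^2U^2},\quad k=\Big\lceil\frac{6\ln\ell}\theta\Big\rceil,\quad S=N^k.$$
Here $\theta$ is an absolute constant, so $\log S=\Theta(\ell\log\ell)$. Take the largest admissible $\ell$ with $S\le n$. Then $\ell=\Theta(\log n/\log\log n)$ and $kV=\Theta(\Gamma(n))$.

**Nodes.** Define $R_0=1$ and $R_j=NR_{j-1}+M^j$, so that $N^j\le R_j\le2N^j$. The *top node* is $[0,R_k)$ and has rank $k$. A node of rank $j\ge1$ consists of $N$ consecutive children of rank $j-1$ and length $R_{j-1}$, followed by an unused gap of length $M^j$. Jobs are located only at left endpoints of rank-0 nodes.

A *$j$-window* is a time interval $[iM^j,(i+1)M^j)$ with $i$ an integer. Jobs in different rank-$j$ nodes are at least $M^j$ apart, so they never share a $j$-window.

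Define the *load* of a rank-$j$ node $X$ by
$$\rho(X)=q^{-j}\cdot\#\{j\text{-windows containing a job of }X\}.$$
At rank 0, this is the number of jobs. At higher ranks, let $\bar\rho(X)$ be the average load of the children, and call $\rho(X)-\bar\rho(X)$ the *surplus*.

**Embedding the game of §5.** Let $X$ have rank $j\ge1$. Split its children into $q$ groups of $M$ consecutive nodes, and fix one group. Map this group onto $[0,1)$ by translating locations and dividing them by $MR_{j-1}$. Its members become the $s$-adic intervals of depth $2\ell$.

Divide times by $MN^{j-1}$. Take the $j$-windows as frames and the $(j-1)$-windows as cells. Frames have length $b=q^{1-j}$, which is at least $2^{-\sqrt\ell}$ for large $\ell$.

Label each cell by the rescaled location of the first job of $X$ in it, ignoring all jobs outside $X$. Times in distinct cells differ by at most twice the distance between the centres. So (7) follows from (8) and $R_{j-1}\ge N^{j-1}$.

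The cells labeled by a child $Y$ have total length $\rho(Y)/M$, and the frames with a label have total length $q\rho(X)$. Hence the free time is $q$ times the surplus. In particular, the surplus is nonnegative.

**Pushing a node.** By induction on rank, we construct a finite procedure $\mathrm{Push}(X)$ that presents jobs in $X$ and has two properties:

- **(P1)** It increases $\rho(X)$ by a positive amount that is at most $V$.
- **(P2)** At positive rank, it ends with surplus at least $V/q$.

At rank 0, it presents one job.

At rank $j\ge1$, the node follows an infinite program whose *steps* are pushes of its children. The program consists of rounds $(i,p)$, for $i\ge0$ and $1\le p\le q$, in lexicographic order. Round $(i,p)$ has two parts:

1. Push each child in group $p$ until its load is at least $iU$.
2. Play the strategy of Lemma 7 on group $p$, pushing a child whenever the strategy names it.

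By (P1) for the children, each push in part 2 is a legal reply in that game. So every round is finite and ends with surplus at least $V/q$.

By induction on $i$, the loads in group $p$ lie in $[(i-1)U,iU]$ when round $(i,p)$ starts. They lie in $[iU,iU+V]$ after part 1. They lie in $[iU,(i+1)U]$ after part 2, which adds at most $65V$ to each. Consequently:

- **(B1)** At all times, the children's loads lie in an interval of length $2U$.
- **(B2)** One round raises $\bar\rho(X)$ by at most $2U/q$.

Let $\rho_0$ be the load when $\mathrm{Push}(X)$ is called. The procedure resumes the program and pauses it after the first step at which $\rho(X)>\rho_0$ and the surplus is at least $V/q$. Such a step exists, because $\rho(X)\ge\bar\rho(X)\to\infty$ and every round ends with enough surplus. This gives (P2).

For (P1), let $z_0$ be the first step of this call that raises $\rho(X)$, and let $z$ be the last step of the call. After each of the steps $z_0,\dots,z-1$, the surplus is less than $V/q$. So the steps $z_0,\dots,z$ belong to one round.

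Before step $z_0$ we have $\bar\rho(X)\le\rho(X)=\rho_0$. By (B2), just before step $z$ we therefore have
$$\rho(X)\le\rho_0+2U/q+V/q.$$
Step $z$ labels at most $Vq^{j-1}$ new cells. It thus touches at most that many new frames, adding at most $V/q$ to the load. The total increase is at most $(2U+2V)/q=V$.

**Counting the jobs.** Push the top node until its load $\rho^*$ is at least $kV/(4q)$. By (P1), $\rho^*\le kV/(4q)+V$. The jobs occupy $\rho^*q^k$ different $k$-windows, so some job has time at least
$$(\rho^*q^k-1)M^k\ge(\rho^*-1)S=\Omega(\Gamma(n)S).$$
It remains to show that there are at most $S$ jobs.

Let $a(X)$ be the fraction of rank-0 nodes in $X$ that contain a job, and put $\lambda=V/(qU^2)$. We claim that every rank-$j$ node satisfies
$$a(X)\le\exp(\lambda\rho(X)-\theta j).\tag{9}$$

This is trivial if $j=0$ or $X$ has no job. Otherwise, $X$ is unchanged since its last push, so its surplus is at least $V/q$. Hoeffding's lemma says that a variable $Z$ confined to an interval of length $2U$ satisfies $\mathbb Ee^{\lambda Z}\le e^{\lambda\mathbb EZ+\lambda^2U^2/2}$. Averaging (9) over the children and using (B1) gives
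$$a(X)\le\exp\Big(\lambda\rho(X)-\frac{\lambda V}q+\frac{\lambda^2U^2}2-\theta(j-1)\Big)=\exp(\lambda\rho(X)-\theta j).$$

At the top node, $\lambda\rho^*\le\theta k/2+1$, so $a\le e\ell^{-3}$. By (B1), a child's load exceeds its parent's by at most $2U$. Each rank-0 node therefore has at most $\rho^*+2Uk=O(\ell^2\log\ell)$ jobs. There are $S$ such nodes, so the number of jobs is $O(S\log\ell/\ell)$, which is at most $S$ for large $\ell$. ∎

## 7. Lower bounds for packing

For a job at $x\in[0,2S]$, present a parallelogram of height 1, base $1/(2S)$ and shear $x/(4S)$. Sorted by shear, any $S$ such pieces fit in a unit square.

Consider any online algorithm that packs these pieces in the plane. Tile the plane by a grid of half-open rectangles of width 1 and height $1/2$. Every placed piece crosses a whole row of tiles. Trim it to one such row, obtaining a parallelogram of shear $x/(8S)$.

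Assign the trimmed piece to the tile containing its lower left corner, and let $u\in[0,1)$ be the corner's horizontal offset in that tile. Number the tiles $0,1,2,\dots$ in order of first use. If the tile has number $z$, give the job the time
$$t=16S(2z+u)+x.$$

We check (8). For two jobs in different tiles, the times differ by at least $14S\ge1+2S$. For two jobs in one tile with $u<u'$, put $\Delta=16S(u'-u)$. Disjointness at the bottom and top of the row gives $\Delta\ge8$ and $\Delta+2(x'-x)\ge8$. Hence
$$t'-t=\Delta+x'-x\ge8+|x'-x|.$$

We have thus obtained an online scheduling algorithm, with $t\le32S(z+1)$. By Proposition 8, the packed pieces can be forced to meet $\Omega(\Gamma(n))$ tiles.

A strip of length $P$ meets $O(P+1)$ tiles. So do $P$ bins laid side by side in order of first use. A bounding box of perimeter $P$ meets $O(P^2+1)$ tiles. In each problem the offline optimum is $O(1)$, so the three lower bounds follow.

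Shrinking pieces and tiles by a fixed factor changes only the constants. Appending sufficiently tiny squares makes the number of pieces exactly $n$. This completes the proof of Theorem 1. ∎

**Remark.** Condition (8) is the *online TSP scheduling* problem of [2] for the metric in which distinct jobs are at distance $1+|x-x'|$. Our instance has optimum at most $3S$. So the $O(\log^2n)$ ratio proved in [2] for general metrics is optimal up to a factor $O(\log\log n)$.

## 8. Online sorting: proof of Theorem 2

We use numbers in $[0,2]$; halving them changes the cost by a factor of 2. Let $K$ be a sufficiently large constant depending on $\gamma$, and let $n$ be large. Put
$$\ell=\lfloor\tfrac12\log_sn\rfloor,\qquad H=192\varepsilon n/\ell.$$
Let $b=K^m$ be the largest power of $K$ that is at most $\varepsilon^2n/\ell^2$.

Divide the array into frames of $b$ unit cells, padding the last frame with dummy cells. Since $b\le\varepsilon n$, the total length is $T\le(1+2\varepsilon)n$. So at most $2\varepsilon n$ cells are empty at the end.

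Each frame becomes a root when it receives its first number, which serves as its guess. Define $\nu$, $\alpha$ and the free time as in §5. While the free time is less than $3\varepsilon n=H\ell/64$, apply Lemma 4 to $\mu=\nu-\alpha$ and present a number from $J$. The lemma applies to each unit mass because $1\le Hs^{-\ell}$.

If the free time ever reaches $3\varepsilon n$, present only the number 2 from then on. At least $\varepsilon n$ of the currently free cells must receive a 2. So at least $\varepsilon n/b\ge\ell^2/\varepsilon$ frames contain both a 2 and a number below 1. Each such frame costs at least 1, and we are done.

Otherwise, all $n$ numbers are chosen by Lemma 4. In each frame, the variation $v$ is at most twice the sorting cost inside the frame. As in §5, Lemmas 4 and 6 and (1) give
$$\frac{n\ell}8\le H\ell+C_0mT+C_K(T+2H\cdot\mathrm{cost})+T\big(3+\log_s^+(H/b)\big).$$

Since $m\le\log_Kn$ and $T\le3\gamma n$, a large enough $K$ ensures $C_0mT\le n\ell/32$. Also $H/b\le192K\ell/\varepsilon$. The term $T\log_s^+(1/\varepsilon)$ vanishes if $\varepsilon\ge1$, and is otherwise at most $3n\log_s n/1000\le n\ell/32$. All remaining terms that do not involve the cost are $O_\gamma(n\log\ell)$.

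Therefore $H\cdot\mathrm{cost}=\Omega_\gamma(n\ell)$, and the cost is $\Omega_\gamma(\ell^2/\varepsilon)=\Omega_\gamma(\log^2n/\varepsilon)$. ∎

Our adversaries are adaptive, so the optimal ratios of randomized algorithms against an oblivious adversary remain open.
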